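\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mcf}[1]{\mathcal{#1}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Kj}{\mathsf{K}_j}
\newcommand{\Cs}{\mathsf{C}_s}
\newcommand{\CAA}{\mathcal{C}_{\mathrm{AA}(j)}(t,q)}
\newcommand{\pos}[1]{\left|#1\right|^{+}}
\newcommand{\tZ}{\tilde{\mathbf{Z}}}
\newtheorem{theorem}{Theorem}
\newtheorem{define}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{The average authentication capacity region over many rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source uses one secret key to authenticate $j$ messages, while an adversary observes every transmission through a noisy channel and may replace what the destination receives. Perazzone, Graves, Yu and Blum gave an inner bound on the achievable message, average authentication and key consumption rates, and asked whether it is also an outer bound. We prove a larger inner bound and an outer bound, both valid for every channel pair and every $j$. The two meet as $j$ grows, which determines the many-round region in single-letter form for all discrete memoryless channels. The key consumption rate is within $O(j^{-1/2})$ of its limit, and this order cannot be improved. At authentication rates below the secrecy capacity available for the given sum rate, the total key rate stays bounded for any number of rounds. For binary symmetric channels with a noisier adversary, the earlier bound is not tight for any $j\ge2$, and we find the exact key requirement for every $j$ on a range of authentication rates where it fails.
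\end{abstract}

\section{Introduction}

A key is partly spent each time it authenticates a message. Over noiseless channels, holding the probability of false authentication at $2^{-n\alpha}$ through $j$ rounds takes about $(j+1)n\alpha$ bits of key~\cite{WC,Ros,Mau}. Noise in the adversary's observation lowers this cost. Lai et al.~\cite{Lai} showed that a short key can then be reused, Chen et al.~\cite{CJQ} obtained negligible forgery probability for polynomially many messages in a related model, and Gungor and Koksal~\cite{GK} studied forgery exponents for one round.

Our starting point is the work of Perazzone, Graves, Yu and Blum~\cite{P1}, who study the trade-off between message rate $r$, authentication rate $\alpha$ and key consumption rate $\kappa$ over $j$ rounds. Their main theorem is, to our knowledge, the best inner bound available. Because the forgery probability is averaged over the adversary's observations, rare and favourable noise patterns matter. Their bound therefore involves an exponent $\mathbb{L}$ which can be far below the secrecy capacity, and it charges at least $\alpha-\mathbb{L}$ of key to every round. In a companion paper~\cite{P2} the same authors obtain a one-round capacity theorem under a weaker metric which disregards rare events.

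We keep the average metric. The basic observation is that noise patterns of probability below $2^{-n\alpha}$ are harmless, and that all rounds share this one allowance. The adversary can be very lucky in a few rounds or slightly lucky in many, but not very lucky in many. This leads to a larger inner bound. Together with an outer bound it shows, for every channel pair, that the least key consumption rate tends to
\[
\pos{\alpha-S_q(r+\alpha)}\qquad\text{as } j\to\infty,
\]
where $S_q$ is the Csisz\'ar--K\"orner secrecy function. We also find the worst-case order of convergence.

Two questions are not settled here. We determine the region for a fixed $j$ only in the cases of Section~\ref{sec:ex}. Also, for the channels of Theorem~\ref{thm:sharp} and a fixed $\alpha$ above the secrecy capacity, we locate the second term of the total key rate only between the orders $\log j$ and $\sqrt j$.

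Section~\ref{sec:for} sets up the problem and Section~\ref{sec:prior} recalls earlier results. Section~\ref{sec:main} states the general theorems, which are proved in the appendices, and Section~\ref{sec:ex} applies them.

\section{Formulation}\label{sec:for}

\subsection{Notation}
Alphabets are finite, logarithms are binary, and $\pos{a}=\max(a,0)$. Entropy, mutual information and divergence are $\Hh$, $\I$ and $\D$. We write $\I(t,P)$ for the mutual information across channel $t$ with input law $P$, and $\mathsf{C}=\max_P\I(t,P)$. Bold letters are sequences of length $n$. Subscripts on them index rounds, and $\mbf Z^i=(\mbf Z_1,\dots,\mbf Z_i)$. The $l$-th symbol of $\mbf Z$ is $Z(l)$; the symbols before and after it are $\mbf Z({<}l)$ and $\mbf Z({>}l)$. In $o(\cdot)$ terms, $n\to\infty$ with everything else fixed.

\subsection{Model}
The model and the names of the parties are those of~\cite{P1}. Alice and Bob share a uniform key $K$. In round $i\in\{1,\dots,j\}$, Alice maps $K$ and a fresh uniform message $M_i\in\mcf M$ to $\mbf X_i$ with a stochastic encoder $f_i$. A memoryless channel $t(y|x)$ produces $\mbf Y_i$, and a memoryless channel $q(z|x)$ delivers $\mbf Z_i$ to the adversary, Gr\'ima. If Gr\'ima attacks round $i$, he replaces $\mbf Y_i$ by any randomized function of $\mbf Z^i$. From the sequence he receives and from $K$, Bob's decoder $\varphi_i$ outputs a message or the alarm ``$!$''.

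\subsection{Operational definitions}
Let $\varepsilon$ be the largest probability, over the rounds, that Bob fails to output $M_i$ when there is no attack.\footnote{The definition in~\cite{P1} is printed with a minimum over the rounds. We read it as a maximum, since every round must be reliable; the codes of~\cite{P1} meet this requirement.} Let $\omega$ be the largest probability, over rounds and attacks, that Bob outputs a message other than $M_i$. Both probabilities are averaged over the key, the messages and the noise.

The \emph{average authentication capacity region} $\CAA$ is the closed set of non-negative triples $(r,\alpha,\kappa)$ for which there are codes with
\[
|\mcf M|\ge 2^{nr-o(n)},\qquad \omega\le 2^{-n\alpha+o(n)},\qquad \Hh(K)\le nj\kappa+o(n),\qquad \varepsilon\to0 .
\]
A single message cannot be falsified, so we assume $r>0$ throughout. The region is described by the \emph{total key rate}
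\[
\Kj(r,\alpha)=\min\{j\kappa:(r,\alpha,\kappa)\in\CAA\}.
\]

\section{Prior methods}\label{sec:prior}

\subsection{The inner bound of Perazzone et al.}
An \emph{input triple} is a triple $(W,U,X)$ of finite random variables in which $W$ is a function of $U$. Passing $X$ through $t$ and $q$ gives $Y$ and $Z$. For a channel $\zeta(z|u,x)$, let $Z_\zeta$ be its output and put
\begin{align*}
\F(\zeta)&=\sum_{u,x}p_{UX}(u,x)\,\D\big(\zeta(\cdot|u,x)\,\|\,q(\cdot|x)\big),\\
\Ss(\zeta)&=\max\big\{0,\ \I(U;Y|W)-\I(U;Z_\zeta|W),\ \I(U;Y)-\I(U;Z_\zeta)\big\}.
\end{align*}
Thus $\F(\zeta)$ is the exponent of the probability that Gr\'ima's channel behaves like $\zeta$, and $\Ss(\zeta)$ is the secrecy left when it does. Let $\mathbb L=\min_\zeta[\F(\zeta)+\Ss(\zeta)]$. Exponents of this form also describe a wiretapper's probability of correct decoding~\cite{Mer}.

In this notation, \cite[Theorem~3]{P1} says that $(r,\alpha,\kappa)\in\CAA$ if some input triple satisfies
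\begin{equation}\label{eq:old}
r+\alpha\le \I(U;Y),\qquad j\kappa\ge\alpha+j\pos{\alpha-\min\{\mathbb L,\I(U;Y|W)\}} .
\end{equation}
The proof hides one part of the key in a constant-composition superposition code, following~\cite{Lai}. The other part selects a random subset of valid messages, following Simmons~\cite{Sim}. We borrow both the superposition code and the random subsets.

\subsection{Converse bounds}
The classical bounds for noiseless channels are due to Simmons~\cite{Sim} and, for several messages, Rosenbaum~\cite{Ros}. Maurer~\cite{Mau} derived them from hypothesis testing. For one round, Graves and Wong~\cite{GW} sharpened them by accounting for atypical behaviour of the channel. Our outer bound runs Maurer's argument under a change of Gr\'ima's channel in each round.

\subsection{The secrecy function}
For $0\le R\le\mathsf C$, let
\[
S_q(R)=\max\big\{\I(U;Y|W)-\I(U;Z|W):\ \I(U;Y)\ge R\big\},
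\]
where the maximum is over input triples. This function comes from the broadcast channel with confidential messages~\cite{CK78},~\cite[Theorem~17.13]{CK}, which also underlies~\cite{P2}. It is non-negative, as $W=U$ is allowed. The support lemma bounds the alphabets of $W$ and $U$ in terms of $|\mcf X|$, so the maximum is attained and $S_q$ is upper semicontinuous.

\section{Main Contributions}\label{sec:main}

Our code thins a codebook in several stages. After stage $b$ a fraction $2^{-na_b}$ of the codewords is left, and the first $nk_b$ bits of the key determine which ones. The following definition says when such a schedule is secure.

\begin{define}
Fix an input triple and $j$. A \emph{ladder for $\alpha$} is a pair of sequences $0=a_0\le\dots\le a_N=\alpha$ and $0=k_0\le\dots\le k_N$ with the following property. For every $b\in\{1,\dots,N\}$ and all channels $\zeta_1,\dots,\zeta_j$, some $b'\in\{0,\dots,b\}$ satisfies
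\begin{equation}\label{eq:ladder}
k_b-k_{b'}+\sum_{i=1}^j\F(\zeta_i)\ \ge\ a_b+\sum_{i=1}^j\pos{a_b-\max\{a_{b'},\Ss(\zeta_i)\}} .
\end{equation}
Its \emph{height} is $k_N$.
\end{define}

\begin{theorem}[Inner bound]\label{thm:inner}
If an input triple has $r+\alpha\le\I(U;Y)$ and admits a ladder for $\alpha$ of height at most $j\kappa$, then $(r,\alpha,\kappa)\in\CAA$.
\end{theorem}

Theorem~\ref{thm:inner} is proved in Appendix~\ref{app:inner}, along with the following explicit choices.

\begin{lemma}\label{lem:ladders}
For every input triple and $\alpha>0$ there are ladders for $\alpha$ of the following heights:
\begin{enumerate}
\item[(a)] $\displaystyle \sup\Big\{\alpha+\sum_{i=1}^j\big(\pos{\alpha-\Ss(\zeta_i)}-\F(\zeta_i)\big):\ \sum_{i=1}^j\F(\zeta_i)<\alpha\Big\}$;
\item[(b)] $k'+(j+1)(\alpha-\alpha')$, if $\alpha'\le\alpha$ has a ladder of height $k'$;
\item[(c)] $\sum_{i=0}^j\pos{\alpha-i\phi}$, if $\phi>0$ and $\Ss(\zeta)<\alpha$ implies $\F(\zeta)\ge\phi$.
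\end{enumerate}
\end{lemma}

Each summand in (a) is at most $\pos{\alpha-\mathbb L}$. Hence Theorem~\ref{thm:inner} contains~\eqref{eq:old} for every channel pair and every $j$. The gain in (a) comes from the constraint $\sum_i\F(\zeta_i)<\alpha$, which is the shared allowance described in the introduction. Part (b) is the counterpart of~\cite[Theorem~2]{P1}.

\begin{theorem}[Outer bound]\label{thm:outer}
Let $(r,\alpha,\kappa)\in\CAA$. Then $r+\alpha\le\mathsf C$. Moreover, for any channels $q_1,\dots,q_j$ from $\mcf X$ to $\mcf Z$, with $D_i=\max_x\D(q_i(\cdot|x)\|q(\cdot|x))$,
\begin{equation}\label{eq:outer}
j\kappa\ \ge\ \pos{\alpha-\sum_{l=1}^jD_l}+\sum_{i=1}^j\pos{\alpha-S_{q_i}(r+\alpha)-\sum_{l<i}D_l}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:outer}. The first term is what must remain of the key at the end, and the $i$-th summand is what round $i$ must reveal. Comparing the two bounds gives our main result, proved in Appendix~\ref{app:limit}.

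\begin{theorem}[Many rounds]\label{thm:limit}
Let $t$ and $q$ be arbitrary, let $r+\alpha\le\mathsf C$, and put $S=S_q(r+\alpha)$. For every $j$,
\begin{equation}\label{eq:limit}
0\ \le\ \Kj(r,\alpha)-\alpha-j\pos{\alpha-S}\ \le\ (2\alpha+|\mcf Z|+1)\sqrt j .
\end{equation}
If $\alpha<S$, then for every $j$,
\begin{equation}\label{eq:bounded}
\Kj(r,\alpha)\le\alpha+2\alpha\max\Big\{1,\frac{|\mcf Z|+1}{S-\alpha}\Big\}.
\end{equation}
In particular, a non-negative triple with $r>0$ lies in the closure of $\bigcup_j\CAA$ if and only if some input triple satisfies
\[
r+\alpha\le\I(U;Y),\qquad \alpha-\kappa\le\I(U;Y|W)-\I(U;Z|W).
\]
\end{theorem}

So the rare events which shape~\eqref{eq:old} have no effect on the long-run key consumption rate. They do affect the lower-order term, and the orders in~\eqref{eq:limit} and~\eqref{eq:bounded} are both attained.

\begin{theorem}[Sharpness]\label{thm:sharp}
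Suppose that $q(z|x)=\sum_yg(z|y)t(y|x)$ for a channel $g$ with $\min_y g(z_0|y)>0$ for some $z_0$, and that the laws $q(\cdot|x)$ are distinct. Suppose that $\Cs=\max_P[\I(t,P)-\I(q,P)]$ is positive, with maximizer $P^*$. There is a constant $\theta>0$, depending only on the channels, such that for all $j$ and all $(r,\alpha)$ with $r+\alpha\le\I(t,P^*)$:
\begin{enumerate}
\item[(a)] if $\Cs/2\le\alpha\le\Cs$, then, reading $1/0$ as $\infty$,
\[
\theta\min\Big\{\sqrt j,\frac1{\Cs-\alpha}\Big\}\le\Kj(r,\alpha)\le\theta^{-1}\min\Big\{\sqrt j,\frac1{\Cs-\alpha}\Big\};
\]
\item[(b)] if $\alpha\ge\Cs$, then $\Kj(r,\alpha)\ge\alpha+j(\alpha-\Cs)+\theta\log(j+1)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. In this range $S_q(r+\alpha)=\Cs$. The value $\alpha=\Cs$ is allowed for $0<r\le\I(q,P^*)$, an interval which is not empty because the laws $q(\cdot|x)$ are distinct. For these channels the total key rate is therefore bounded in $j$ below the secrecy capacity, of order $\sqrt j$ at it, and linear above it.

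\section{Examples}\label{sec:ex}

Suppose first that $q$ is deterministic, or that $S_q(r+\alpha)=0$. For a triple attaining $S_q(r+\alpha)$, every $\zeta$ with $\F(\zeta)<\infty$ then has $\Ss(\zeta)\ge S_q(r+\alpha)$. Theorem~\ref{thm:inner}, Lemma~\ref{lem:ladders}(a) and~\eqref{eq:limit} give $\Kj(r,\alpha)=\alpha+j\pos{\alpha-S_q(r+\alpha)}$ for every $j$.

Now let $t$ and $q$ be binary symmetric channels, the example of~\cite{P1}, with crossover probabilities $0\le\lambda_t<\lambda_q<1/2$. Write $h$ and $d(\cdot\|\cdot)$ for binary entropy and divergence. Theorem~\ref{thm:sharp} applies, with $P^*$ uniform, $\mathsf C=1-h(\lambda_t)$ and $\Cs=h(\lambda_q)-h(\lambda_t)$.

Put $d_0=d(\lambda_t\|\lambda_q)$. For $0\le s\le\Cs$, define $\nu_s\in[\lambda_t,\lambda_q]$ by $h(\nu_s)=h(\lambda_t)+s$ and let $\Gamma(s)=d(\nu_s\|\lambda_q)$. For $s>\Cs$ let $\Gamma(s)=0$. The function $\Gamma$ is continuous and non-increasing, and $\Gamma(0)=d_0$. Since
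\begin{equation}\label{eq:lin}
h(\nu)+d(\nu\|\lambda_q)=-\nu\log\lambda_q-(1-\nu)\log(1-\lambda_q)
\end{equation}
increases strictly with $\nu$, the function $s+\Gamma(s)$ increases strictly with $s$. Hence the unique solution $s^*$ of $\Gamma(s^*)=s^*$ satisfies $d_0<2s^*<\Cs$.

\begin{theorem}\label{thm:bsc}
For these channels, let $r+\alpha\le\mathsf C$.
\begin{enumerate}
\item[(a)] If $\alpha\le2s^*$, then $\Kj(r,\alpha)=\alpha+\pos{\alpha-d_0}$ for every $j$. For $j=1$ this holds for all $\alpha$.
\item[(b)] If $\alpha>d_0$, then~\eqref{eq:old} requires $j\kappa\ge\alpha+j(\alpha-d_0)$ for every input triple, whereas
\[
\Kj(r,\alpha)\le\alpha+j(\alpha-d_0)-(j-1)\big(\min\{\alpha,2s^*\}-d_0\big).
\]
So~\eqref{eq:old} is not tight for any $j\ge2$.
\item[(c)] If $\alpha<\Cs$, then $\sum_{i=0}^j\pos{\alpha-id_0}\le\Kj(r,\alpha)\le\sum_{i=0}^j\pos{\alpha-i\Gamma(\alpha)}$.
\end{enumerate}
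\end{theorem}

\begin{IEEEproof}
Note that $S_t\equiv0$. The lower bound in (a) is~\eqref{eq:outer} with $q_j=t$ and all other $q_i=q$. The lower bound in (c) is~\eqref{eq:outer} with all $q_i=t$. The choice $\zeta=t$ shows that $\mathbb L\le d_0$ for every input triple, which is the first claim of (b).

For the upper bounds, take $U=X$ uniform and $W$ constant. We claim that
\begin{equation}\label{eq:profile}
\F(\zeta)\ge\Gamma(\Ss(\zeta))\qquad\text{for all }\zeta .
\end{equation}
Let $\zeta$ have crossover probabilities $\nu'$ and $\nu''$, and choose $\nu\le1/2$ with $h(\nu)=[h(\nu')+h(\nu'')]/2$. Then $\Ss(\zeta)\ge h(\nu)-h(\lambda_t)$. Concavity of $h$ gives $(\nu'+\nu'')/2\ge\nu$, so~\eqref{eq:lin} gives $\F(\zeta)\ge d(\nu\|\lambda_q)$. If $s=\Ss(\zeta)\le\Cs$, then $\nu\le\nu_s\le\lambda_q$ and~\eqref{eq:profile} follows. Otherwise it is trivial.

By~\eqref{eq:profile}, $\Ss(\zeta)+\F(\zeta)\ge d_0$. So every summand in Lemma~\ref{lem:ladders}(a) is at most $\pos{\alpha-d_0}$, which settles $j=1$. Now let $\sum_i\F(\zeta_i)<\alpha\le2s^*$. At most one round has $\F(\zeta_i)\ge s^*$. In every other round~\eqref{eq:profile} forces $\Ss(\zeta_i)>s^*$, so that $\Ss(\zeta_i)+\F(\zeta_i)\ge2s^*\ge\alpha$ and the summand is not positive. This proves (a). Part (b) follows from Lemma~\ref{lem:ladders}(b) with $\alpha'=\min\{\alpha,2s^*\}$, and part (c) from Lemma~\ref{lem:ladders}(c) with $\phi=\Gamma(\alpha)$.
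\end{IEEEproof}

For $\lambda_t=0.05$ and $\lambda_q=0.25$ we have $d_0\approx0.208$, $2s^*\approx0.262$, $\Cs\approx0.525$ and $\mathsf C\approx0.714$. At $\alpha=0.26$ the optimal total key rate is about $0.312$ for every $j$, while~\eqref{eq:old} needs about $0.26+0.052j$. At $\alpha=0.6$ the optimal key consumption rate tends to about $0.075$, while~\eqref{eq:old} needs more than $0.39$.

\appendices

\section{Code construction primer}\label{app:primer}

Fix an input triple and $\gamma>0$. Choose joint types $p_n\to p_{UX}$ with the same support as $p_{UX}$. Let $\mcf B=\mcf B_W\times\mcf B_U$, where
\[
|\mcf B_W|=\big\lceil2^{n(\I(W;Y)-\gamma)}\big\rceil,\qquad|\mcf B_U|=\big\lceil2^{n(\I(U;Y|W)-\gamma)}\big\rceil .
\]
We use codewords $\mbf u(c)$, $c\in\mcf B$, whose type is the $U$-marginal of $p_n$ and whose $W$-sequence depends only on the first component of $c$. To \emph{send} $c$ is to draw $\mbf X$ uniformly among the sequences having joint type $p_n$ with $\mbf u(c)$.

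\begin{lemma}\label{lem:base}
There are such codewords, and a decoder $\hat c(\mbf y)$, for which the error probabilities $\epsilon(c)$ over $t$ have average $\bar\epsilon_n\to0$.
\end{lemma}
\begin{IEEEproof}
This is standard superposition coding. Draw the $W$-sequences uniformly from their type class and the codewords uniformly from the conditional type classes. Decode by joint typicality with a small enough tolerance. The sent codeword passes the test with probability tending to one. At most $2^{n(\I(U;Y|W)-\gamma)}$ other codewords share its first component, and each passes with probability at most $2^{-n(\I(U;Y|W)-\gamma/2)}$. There are at most $2\cdot2^{n(\I(U;Y)-\gamma)}$ further codewords, and each passes with probability at most $2^{-n(\I(U;Y)-\gamma/2)}$.
\end{IEEEproof}

Fix this codebook. When $c$ is sent, call the conditional type $\zeta$ of $\mbf Z$ given $(\mbf u(c),\mbf X)$ the \emph{state}. There are polynomially many states, and we consider only those of positive probability.

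\begin{lemma}\label{lem:state}
The law of the state does not depend on $c$, and $\Pr(\zeta)\le2^{-n\F(\zeta)+o(n)}$. Given $c$ and $\zeta$, the output $\mbf Z$ is uniform on a set $\mcf T_\zeta(c)$ whose size $T_\zeta$ does not depend on $c$. The lists $\mcf L(\mbf z,\zeta)=\{c:\mbf z\in\mcf T_\zeta(c)\}$ satisfy
\begin{align}
\sum_{\mbf z}|\mcf L(\mbf z,\zeta)\cap\mcf A|&=|\mcf A|\,T_\zeta\qquad\text{for all }\mcf A\subseteq\mcf B,\label{eq:count}\\
|\{\mbf z:\mcf L(\mbf z,\zeta)\ne\emptyset\}|&\le|\mcf B|\,T_\zeta\,2^{-n(\Ss(\zeta)-2\gamma)+o(n)} .\label{eq:support}
\end{align}
The $o(n)$ terms are uniform in $\zeta$.
\end{lemma}
\begin{IEEEproof}
The first claim is the usual estimate for a conditional type~\cite[Lemma~2.6]{CK}, since $(\mbf u(c),\mbf X)$ always has type $p_n$. Here and below, replacing $p_n$ by $p_{UX}$ changes the exponents by $o(1)$, uniformly over states of positive probability.

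Let $\mcf T_\zeta(c)$ be the set of $\mbf z$ whose joint type with $\mbf u(c)$ is the one induced by $p_n$ and $\zeta$. The coordinate permutations fixing $\mbf u(c)$ preserve both the state and the law of $(\mbf X,\mbf Z)$, and they act transitively on $\mcf T_\zeta(c)$. This proves uniformity, and $T_\zeta=2^{n\Hh(Z_\zeta|U)+o(n)}$. Equation~\eqref{eq:count} is double counting.

Finally, the size of $\bigcup_c\mcf T_\zeta(c)$ is at most each of
\[
|\mcf B|T_\zeta,\qquad|\mcf B_W|\,2^{n\Hh(Z_\zeta|W)+o(n)},\qquad2^{n\Hh(Z_\zeta)+o(n)} .
\]
The second bound holds because $W$ is a function of $U$, so the joint type of $\mbf z$ with the $W$-sequence is determined. Dividing by $|\mcf B|T_\zeta$ gives the three terms of $\Ss(\zeta)$, each with a loss of at most $2\gamma$.
\end{IEEEproof}

\begin{lemma}\label{lem:conc}
Let $\xi_1,\dots,\xi_m$ be independent, with values in a finite set $\mcf V\subset[0,\infty)$, and let $\mu=\sum_l\E\xi_l$. Then
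\[
\Pr\Big(\sum_l\xi_l>2\mu+n^2\max_l\xi_l\Big)\le|\mcf V|\,e^{-n^2}.
\]
\end{lemma}
\begin{IEEEproof}
For positive $\tau\in\mcf V$ let $\Sigma_\tau=\sum_l\xi_l1\{\xi_l\le\tau\}$. Since $e^x\le1+2x$ on $[0,1]$, we have $\E e^{\Sigma_\tau/\tau}\le e^{2\mu/\tau}$. Hence $\Pr(\Sigma_\tau>2\mu+n^2\tau)\le e^{-n^2}$. Take a union bound over the value $\tau$ of the maximum.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

Let $0<\gamma<r/4$. We construct codes of message rate $r-4\gamma$, total key rate $k_N$, and $\omega\le2^{-n(\alpha-2j\gamma)+o(n)}$. The theorem follows on letting $\gamma\to0$.

\subsection{Code construction}

Let $|\mcf M|=\lceil2^{n(r-4\gamma)}\rceil$. Split $\mcf B$ into classes $\mcf B(m)$, $m\in\mcf M$, each of size at least $|\mcf B|/(2|\mcf M|)\ge2^{n(\alpha+2\gamma)}/4$.

The key has $N$ independent uniform parts, the $b$-th of which takes $\lceil2^{n(k_b-k_{b-1})}\rceil$ values. Let $\mcf K_b$ be the set of values of the first $b$ parts, with $\mcf K_0=\{\varnothing\}$. For $v\in\mcf K_b$, let $v^-\in\mcf K_{b-1}$ be its prefix.

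\noindent\textbf{Random sets:} For each round $i$, put $\mcf A_i(\varnothing)=\mcf B$. For $v\in\mcf K_b$, form $\mcf A_i(v)$ by keeping each element of $\mcf A_i(v^-)$ with probability $2^{-n(a_b-a_{b-1})}$. Independent coins are used for different rounds, prefixes and elements.

\noindent\textbf{Encoder:} In round $i$, Alice draws $C_i$ uniformly from $\mcf A_i(K)\cap\mcf B(M_i)$ and sends it.

\noindent\textbf{Decoder:} If $\hat c(\mbf y)\in\mcf A_i(K)$, Bob outputs the class of $\hat c(\mbf y)$. Otherwise he outputs ``$!$''.

With probability tending to one, for all $i$, $m$ and $b$,
\begin{equation}\label{eq:sizes}
|\mcf A_i(v)\cap\mcf B(m)|\ge\tfrac12\,2^{-n\alpha}|\mcf B(m)|\quad(v\in\mcf K_N),\qquad
|\mcf A_i(v)|\le2\cdot2^{-na_b}|\mcf B|\quad(v\in\mcf K_b).
\end{equation}
Indeed, these are $2^{O(n)}$ binomial variables with means at least $2^{n\gamma}$, and the Chernoff bound applies. Under~\eqref{eq:sizes} the encoder is well defined and
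\begin{equation}\label{eq:enc}
\Pr(C_i=c\,|\,K=v)\le\frac{4\cdot2^{n\alpha}}{|\mcf B|}\,1\{c\in\mcf A_i(v)\}.
\end{equation}

\subsection{Message error analysis}
By~\eqref{eq:enc}, the error probability in round $i$ is at most
\[
\frac{4\cdot2^{n\alpha}}{|\mcf K_N||\mcf B|}\sum_{v\in\mcf K_N}\ \sum_{c\in\mcf A_i(v)}\epsilon(c).
\]
The mean of this expression over the random sets is $4\bar\epsilon_n$. By Markov's inequality it is at most $8j\bar\epsilon_n$ in all rounds, with probability at least $1/2$.

\subsection{Authentication rate analysis}

Consider an attack in round $i$, and reveal the states $\zeta^i=(\zeta_1,\dots,\zeta_i)$ to Gr\'ima. By Lemma~\ref{lem:state} they are independent of each other and of $(K,C_1,\dots,C_i)$. His attack amounts to choosing the index $c'=\hat c(\mbf y)$ as a function of $(\mbf z^i,\zeta^i)$. It succeeds only if $c'\in\mcf A_i(K)$ and $c'\ne C_i$.

Fix $\mbf z^i$, $\zeta^i$ and $c'$, and write $\mcf L_l=\mcf L(\mbf z_l,\zeta_l)$. For $v\in\mcf K_b$ and $l\le i$, define
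\[
\Lambda_l(v)=\frac{2^{na_b}\,|\mcf L_l\cap\mcf A_l(v)|}{|\mcf B|\,T_{\zeta_l}} .
\]
Let $\Lambda_l'=\Lambda_l$ for $l<i$, and let $\Lambda_i'\le\Lambda_i$ be defined with $\mcf L_i\setminus\{c'\}$ in place of $\mcf L_i$. Put
\[
V(v)=\frac{2^{na_b}}{|\mcf K_b|}\,1\{c'\in\mcf A_i(v)\}\prod_{l=1}^i\Lambda_l'(v),\qquad V_b=\sum_{v\in\mcf K_b}V(v).
\]
The indices $C_1,\dots,C_i$ are independent given $K$. So~\eqref{eq:enc} and Lemma~\ref{lem:state} give
\begin{equation}\label{eq:succ}
\Pr(\text{success}\,|\,\zeta^i)\le4^j\,2^{-n\alpha}\sum_{\mbf z^i}\max_{c'}V_N .
\end{equation}

\subsubsection{Choice of the random sets}
Condition on the sets of stages $1,\dots,b-1$. The variables $V(v)$, $v\in\mcf K_b$, are then independent. Their values lie in a common set of size at most $|\mcf B|^j+1$. The $i+1$ random factors of $V(v)$ depend on disjoint collections of coins, because $c'$ has been removed from the last list. Hence $V(v)$ has conditional mean $V(v^-)|\mcf K_{b-1}|/|\mcf K_b|$, and $V_b$ has conditional mean $V_{b-1}$. Likewise, $\Lambda_l(v)$ is a multiple of a sum of independent indicators and has conditional mean $\Lambda_l(v^-)$. Lemma~\ref{lem:conc} therefore gives
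\begin{align}
V_b&\le2V_{b-1}+n^2\max_{v\in\mcf K_b}V(v),\label{eq:V}\\
\Lambda_l(v)&\le2\Lambda_l(v^-)+n^2\,\frac{2^{na_b}\,1\{\mcf L_l\ne\emptyset\}}{|\mcf B|\,T_{\zeta_l}}\qquad(v\in\mcf K_b).\label{eq:Lam}
\end{align}
These hold simultaneously for all $2^{O(n)}$ choices of $i,l,b,v,\mbf z^i,\zeta^i,c'$, except with probability $2^{O(n)}e^{-n^2}$. For large $n$ we may thus fix sets which satisfy~\eqref{eq:sizes}, \eqref{eq:V}, \eqref{eq:Lam} and the bound on the message error.

\subsubsection{Bound for the chosen sets}
By~\eqref{eq:count}, $\sum_{\mbf z_l}\Lambda_l(\varnothing)=1$. Iterating~\eqref{eq:V} therefore gives
\begin{equation}\label{eq:split}
\sum_{\mbf z^i}\max_{c'}V_N\le2^N\Big(1+n^2\sum_{b=1}^N\Omega_b\Big),\qquad\Omega_b=\sum_{\mbf z^i}\max_{c'}\max_{v\in\mcf K_b}V(v).
\end{equation}
Fix $b$. Extend $\zeta^i$ by $\zeta_{i+1}=\dots=\zeta_j=q$, and take the index $b'$ provided by~\eqref{eq:ladder}. For $v'\in\mcf K_{b'}$, write $v\succeq v'$ if $v\in\mcf K_b$ has prefix $v'$. Iterating~\eqref{eq:Lam} and using~\eqref{eq:support},
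\[
\sum_{\mbf z_l}\max_{v\succeq v'}\Lambda_l(v)\le2^{n(\pos{a_b-\Ss(\zeta_l)}+2\gamma)+o(n)} .
\]
On the other hand $\mcf A_l(v)\subseteq\mcf A_l(v')$, so by~\eqref{eq:count} and~\eqref{eq:sizes} the same sum is at most
\[
2^{na_b}|\mcf A_l(v')|/|\mcf B|\le2\cdot2^{n(a_b-a_{b'})}.
\]
The smaller of $\pos{a_b-\Ss(\zeta_l)}$ and $a_b-a_{b'}$ equals $\pos{a_b-\max\{a_{b'},\Ss(\zeta_l)\}}$. Since $|\mcf K_b|/|\mcf K_{b'}|\ge2^{n(k_b-k_{b'})}$, we obtain
\begin{align*}
\Omega_b&\le\frac{2^{na_b}}{|\mcf K_b|}\sum_{v'\in\mcf K_{b'}}\ \prod_{l=1}^i\ \sum_{\mbf z_l}\max_{v\succeq v'}\Lambda_l(v)\\
&\le2^{n\left(a_b-(k_b-k_{b'})+\sum_{l\le i}\pos{a_b-\max\{a_{b'},\Ss(\zeta_l)\}}+2j\gamma\right)+o(n)}\\
&\le2^{n\left(\sum_{l\le i}\F(\zeta_l)+2j\gamma\right)+o(n)} .
\end{align*}
The last step is~\eqref{eq:ladder}, together with $\F(q)=0$. Insert this in~\eqref{eq:split} and~\eqref{eq:succ}, multiply by $\Pr(\zeta^i)\le2^{-n\sum_l\F(\zeta_l)+o(n)}$, and sum over the polynomially many $\zeta^i$. The result is $\omega\le2^{-n(\alpha-2j\gamma)+o(n)}$, which proves Theorem~\ref{thm:inner}.\hfill\IEEEQED

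\subsection{Proof of Lemma~\ref{lem:ladders}}

(a) Take $N=1$. Use $b'=1$ if $\sum_i\F(\zeta_i)\ge\alpha$, and $b'=0$ otherwise.

(b) Append $a_{N+1}=\alpha$ and $k_{N+1}=k'+(j+1)(\alpha-\alpha')$. For $b=N+1$, use the index $b'$ which serves for $b=N$. The left side of~\eqref{eq:ladder} grows by $(j+1)(\alpha-\alpha')$, and the right side by at most that much.

(c) Take $N=\lceil\alpha/\phi\rceil$, $a_b=\min\{b\phi,\alpha\}$ and $k_b-k_{b-1}=\min\{b,j+1\}(a_b-a_{b-1})$. Then $k_N=\sum_{i=0}^j\pos{\alpha-i\phi}$. Suppose that exactly $m\le j$ rounds have $\Ss(\zeta_i)<\alpha$, so that $\sum_i\F(\zeta_i)\ge m\phi$. If $b\le m$, use $b'=b$. If $b>m$, use $b'=m$. The left side of~\eqref{eq:ladder} is then at least $(m+1)(a_b-a_m)+a_m=a_b+m(a_b-a_m)$, and the right side is at most this number.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:outer}}\label{app:outer}

Fix codes achieving $(r,\alpha,\kappa)$. Let $\tZ_i$ be the output of the memoryless channel $q_i$ with input $\mbf X_i$.

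\begin{lemma}\label{lem:change}
Let $0\le s\le i\le j$. Let $\mbf Y'$ be Bob's observation in a repetition of round $i$ with the same key, a fresh message $M'$, and fresh randomness. Then
\[
\I(K;\mbf Y'|\tZ^s)\ge n\Big(\alpha-\sum_{l\le s}D_l\Big)-o(n).
\]
If $s<i$, the same holds with $\mbf Y_i$ in place of $\mbf Y'$.
\end{lemma}
\begin{IEEEproof}
Let $Q$ be the law of $(K,M_i,\tZ^s,\mbf Y')$. In the true system, let Gr\'ima attack round $i$ by drawing $\mbf y$ from $Q(\mbf y|\mbf z^s)$, and arbitrarily where this is undefined. Let $P$ be the resulting law of $K$, $M_i$, $\mbf Z^s$ and the forgery.

Consider the event that $\varphi_i$ outputs a message other than $M_i$. Under $P$ it has probability at most $\omega$. Under $Q$ it has probability at least $1-\varepsilon-1/|\mcf M|$, which tends to one because $r>0$. Data processing gives
\[
\D(Q\|P)\ge(1-\varepsilon-1/|\mcf M|)\log(1/\omega)-1\ge n\alpha-o(n).
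\]
Given $K$, the sequence $\mbf Y'$ is independent of $(M_i,\tZ^s)$. So the chain rule gives
\[
\D(Q\|P)=\D\big(p_{KM_i\tZ^s}\,\|\,p_{KM_i\mbf Z^s}\big)+\I(K;\mbf Y'|\tZ^s)\le n\sum_{l\le s}D_l+\I(K;\mbf Y'|\tZ^s).
\]
For $s<i$, the triples $(K,\tZ^s,\mbf Y')$ and $(K,\tZ^s,\mbf Y_i)$ have the same law.
\end{IEEEproof}

Fix a round $i$, put $G=\tZ^{i-1}$, and drop the subscript $i$. Given $K$, the variables of this round are independent of $G$. Fano's inequality therefore gives
\[
\I(M;\mbf Y|K,G)=\I(M;\mbf Y|K)\ge\log|\mcf M|-o(n)\ge\I(M;\tZ|K,G)-o(n).
\]
Put $W_l=(G,\mbf Y({<}l),\tZ({>}l))$ and $U_l=(K,M,W_l)$. The last display and the Csisz\'ar sum identity~\cite[Lemma~17.12]{CK} give
\begin{align*}
\I(K;\mbf Y|G)-\I(K;\tZ|G)&\le\I(K,M;\mbf Y|G)-\I(K,M;\tZ|G)+o(n)\\
&=\sum_{l=1}^n\big[\I(U_l;Y(l)|W_l)-\I(U_l;\tilde Z(l)|W_l)\big]+o(n).
\end{align*}
Lemma~\ref{lem:change} with $s=0$ also gives
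\[
\sum_{l=1}^n\I(U_l;Y(l))\ge\I(K,M;\mbf Y)=\I(K;\mbf Y)+\I(M;\mbf Y|K)\ge n(\alpha+r)-o(n).
\]
Given $X(l)$, the outputs $(Y(l),\tilde Z(l))$ are independent of $U_l$. Choose $l$ uniformly and include it in both $W$ and $U$. This produces an input triple with $\I(U;Y)\ge r+\alpha-o(1)$, so $r+\alpha\le\mathsf C$. By upper semicontinuity,
\[
\I(K;\mbf Y|G)-\I(K;\tZ|G)\le nS_{q_i}(r+\alpha)+o(n).
\]
Lemma~\ref{lem:change} with $s=i-1$ now yields
\[
\I(K;\tZ_i|\tZ^{i-1})\ge n\pos{\alpha-S_{q_i}(r+\alpha)-\sum_{l<i}D_l}-o(n).
\]
With $s=i=j$ it yields $\Hh(K|\tZ^j)\ge n\pos{\alpha-\sum_{l\le j}D_l}-o(n)$. Substituting both in
\[
\Hh(K)=\Hh(K|\tZ^j)+\sum_{i=1}^j\I(K;\tZ_i|\tZ^{i-1})
\]
proves~\eqref{eq:outer}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

We need to know how much secrecy a given amount of luck can remove.

\begin{lemma}\label{lem:pert}
For every input triple, every $\zeta$ and every $\sigma\in(0,1/2]$,
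\[
\I(U;Z_\zeta|W)\le\I(U;Z|W)+2(|\mcf Z|+1)\sigma+(1+1/\sigma)\,\F(\zeta).
\]
\end{lemma}
\begin{IEEEproof}
Assume $\F(\zeta)<\infty$. Let $P$ and $Q$ be the laws of $(U,Z)$ and $(U,Z_\zeta)$, so that $\D(Q\|P)\le\F(\zeta)$. Put $\iota=\log[P(z|u)/P(z|w)]$. Then
\[
\I(U;Z_\zeta|W)\le\E_Q\log\frac{Q(z|u)}{P(z|w)}\le\E_Q\,\iota+\F(\zeta),\qquad
\sigma\,\E_Q\,\iota\le\F(\zeta)+\log\E_P2^{\sigma\iota},
\]
the last by the variational formula for divergence.

Let $\xi=\iota\ln2$. We have $\E_Pe^{-\xi}\le1$, and
\[
\E_Pe^{\xi}\le\sum_{w,z}P(w)\sum_uP(u|w)\frac{P(z|u)}{P(z|w)}\le|\mcf Z|.
\]
Since $x^2e^{-|x|/2}\le16e^{-2}$, Taylor's theorem gives $e^{\sigma\xi}\le1+\sigma\xi+8e^{-2}\sigma^2e^{|\xi|}$. As $8e^{-2}\log e<2$, it follows that
\[
\log\E_P2^{\sigma\iota}\le\sigma\,\I(U;Z|W)+2(|\mcf Z|+1)\sigma^2 .
\]
Combining the three inequalities proves the lemma.
\end{IEEEproof}

The lower bound in~\eqref{eq:limit} is~\eqref{eq:outer} with all $q_i=q$. For the upper bounds we may assume $\alpha>0$. Take an input triple attaining $S$. By Lemma~\ref{lem:pert},
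\[
\pos{\alpha-\Ss(\zeta)}-\F(\zeta)\le\pos{\alpha-S+2(|\mcf Z|+1)\sigma}+\F(\zeta)/\sigma .
\]
Theorem~\ref{thm:inner} and Lemma~\ref{lem:ladders}(a) therefore give, for all $\sigma\in(0,1/2]$,
\[
\Kj(r,\alpha)\le\alpha+\frac\alpha\sigma+j\pos{\alpha-S+2(|\mcf Z|+1)\sigma}.
\]
The choice $\sigma=1/(2\sqrt j)$ proves~\eqref{eq:limit}. The choice $\sigma=\frac12\min\{1,(S-\alpha)/(|\mcf Z|+1)\}$ proves~\eqref{eq:bounded}. The last assertion follows on dividing~\eqref{eq:limit} by $j$, since the single-letter region is closed.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Theorem~\ref{thm:outer} allows Gr\'ima's earlier luck to reduce what he gains in every later round. For part (a) we show that near the secrecy capacity his gains must add up.

\subsection{A slightly better channel for Gr\'ima}

Let $\eta=\min_yg(z_0|y)$ and $0<\delta\le\eta/2$. Define
\[
g_\delta(z|y)=\frac{g(z|y)-\delta\,1\{z=z_0\}}{1-\delta},
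\]
and let $q_\delta$ be $t$ followed by $g_\delta$, with output $\tilde Z$. Replacing $\tilde Z$ by $z_0$ with probability $\delta$ recovers $q$. We couple the outputs in this way, so that $X-Y-\tilde Z-Z$ is a Markov chain. Bounding divergence by $\log e$ times the $\chi^2$-distance gives
\begin{equation}\label{eq:cost}
\max_x\D(q_\delta(\cdot|x)\|q(\cdot|x))\le\frac{\delta^2\log e}{(1-\delta)^2\eta}\le\frac{6\delta^2}{\eta}.
\end{equation}

Convexity of mutual information in the channel gives $\I(q,P)\le(1-\delta)\I(q_\delta,P)$, and hence $\I(q_\delta,P)\ge(1+\delta)\I(q,P)$. The compact set $\{P:\I(t,P)\ge\Cs/8\}$ contains no point mass. The laws $q(\cdot|x)$ are distinct, so $\I(q,P)$ has a positive minimum on this set. Thus there is $\theta_1\in(0,1]$ with $\I(q,P)\ge\theta_1(\I(t,P)-\Cs/8)$ for all $P$. With $\mu=\theta_1\delta$, we conclude that
\begin{equation}\label{eq:single}
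\I(q_\delta,P)\ge(1-\mu)\I(q,P)+\mu\,\I(t,P)-\mu\,\Cs/8\qquad\text{for all }P .
\end{equation}

For every input triple, $\I(U;Y|W)-\I(U;Z|W)=\I(U;Y|Z,W)\le\I(X;Y|Z)$, and likewise for $\tilde Z$. Hence $S_q(R)=\Cs$ for $R\le\I(t,P^*)$. By~\eqref{eq:single}, also
\begin{equation}\label{eq:Sdelta}
S_{q_\delta}(R)\le\max_P[\I(t,P)-\I(q_\delta,P)]\le\Cs-\tfrac78\theta_1\delta\,\Cs .
\end{equation}

The next lemma extends~\eqref{eq:single} to blocks, by the usual tensorization argument for more capable channels.

\begin{lemma}\label{lem:block}
If $G$ is independent of $(\mbf Y,\tZ,\mbf Z)$ given $\mbf X$, then
\[
\I(\mbf X;\tZ|\mbf Z,G)\ge\mu\,\I(\mbf X;\mbf Y|\mbf Z,G)-n\mu\,\Cs/8 .
\]
\end{lemma}
\begin{IEEEproof}
Let $J$ be a random set containing each coordinate independently with probability $\mu$. Let $O(l)$ consist of $Z(l)$, the indicator of $l\in J$, and $Y(l)$ if $l\in J$. For input law $P$, this channel has mutual information $(1-\mu)\I(q,P)+\mu\I(t,P)$.

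To compare $\tZ$ with $\mbf O$, take versions of them which are independent given $(\mbf X,G)$, and put $E_l=(G,\tZ({<}l),\mbf O({>}l))$. Exchanging one coordinate at a time, and applying~\eqref{eq:single} to the law of $X(l)$ given $E_l$,
\[
\I(\mbf X;\tZ|G)-\I(\mbf X;\mbf O|G)=\sum_{l}\big[\I(X(l);\tilde Z(l)|E_l)-\I(X(l);O(l)|E_l)\big]\ge-n\mu\,\Cs/8 .
\]
For a fixed $J$, the chain rule and the fact that conditioning reduces entropy give
\[
\I\big(\mbf X;(Y(l))_{l\in J}\,|\,\mbf Z,G\big)\ge\sum_{l\in J}\big[\Hh(Y(l)|\mbf Y({<}l),\mbf Z,G)-\Hh(Y(l)|X(l),Z(l))\big].
\]
The sum of these brackets over all $l$ is $\I(\mbf X;\mbf Y|\mbf Z,G)$. Averaging over $J$ therefore gives
\[
\I(\mbf X;\mbf O|G)\ge\I(\mbf X;\mbf Z|G)+\mu\,\I(\mbf X;\mbf Y|\mbf Z,G).
\]
The lemma follows, since $\I(\mbf X;\tZ|G)-\I(\mbf X;\mbf Z|G)=\I(\mbf X;\tZ|\mbf Z,G)$.
\end{IEEEproof}

\subsection{Proof of part (a)}

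The upper bound is Theorem~\ref{thm:limit} with $S=\Cs$. For the lower bound, fix codes attaining $\Kj(r,\alpha)$ and an integer $m\in\{1,\dots,j\}$. Put
\[
\Delta=\Cs-\alpha,\qquad\theta_2=\min\big\{\eta/2,\sqrt{\eta\,\Cs/48}\big\},\qquad\delta=\theta_2/\sqrt m .
\]
By~\eqref{eq:cost}, using $q_\delta$ in the first $m$ rounds costs $\sum_{l\le m}D_l\le\Cs/8$. For $i\le m$ let
\[
e_i=\I(K;\mbf Z_i|\mbf Z^{i-1}),\qquad\tilde e_i=\I(K;\tZ_i|\tZ^{i-1}).
\]
Each of these two sequences sums to at most $\Hh(K)$.

Fix $i$, drop it as a subscript on the sequences, and put $G_0=\mbf Z^{i-1}$ and $G=\tZ^{i-1}$. Given $K$, both are independent of the current round. Lemma~\ref{lem:change}, applied once with $q$ and once with $q_\delta$, gives
\begin{equation}\label{eq:two}
\I(K;\mbf Y|G_0)\ge n\alpha-o(n),\qquad\I(K;\mbf Y|G)\ge n(\alpha-\Cs/8)-o(n).
\end{equation}

First we bound what the better channel adds when $K$ is known. By the Markov chain,
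\begin{align}
\I(\mbf X;\tZ|\mbf Z,K)&\le\I(\mbf X;\mbf Y|\mbf Z,K)=\I(\mbf X;\mbf Y|\mbf Z,G_0)-\I(K;\mbf Y|\mbf Z,G_0)\notag\\
&\le n\Cs-\big[\I(K;\mbf Y|G_0)-e_i\big]\le n\Delta+e_i+o(n).\label{eq:givenK}
\end{align}
Here we used $\I(\mbf X;\mbf Y|\mbf Z,G_0)\le\sum_l\I(X(l);Y(l)|Z(l))\le n\Cs$.

Whatever else the better channel adds is information about $K$. By Lemma~\ref{lem:block}, \eqref{eq:givenK} and~\eqref{eq:two},
\begin{align*}
\tilde e_i&=\I(K;\mbf Z|G)+\I(\mbf X;\tZ|\mbf Z,G)-\I(\mbf X;\tZ|\mbf Z,K)\\
&\ge\mu\big[\I(K;\mbf Z|G)+\I(K;\mbf Y|\mbf Z,G)\big]-n\mu\,\Cs/8-n\Delta-e_i-o(n)\\
&=\mu\,\I(K;\mbf Y|G)-n\mu\,\Cs/8-n\Delta-e_i-o(n)\\
&\ge n\mu\,\Cs/4-n\Delta-e_i-o(n),
\end{align*}
where the last step uses $\alpha\ge\Cs/2$. Summing over $i\le m$ gives, with $\theta_3=\theta_1\theta_2\Cs/4$,
\[
2\,\Kj(r,\alpha)\ge\theta_3\sqrt m-m\Delta\qquad\text{for all }m\le j .
\]
If $\Delta\le\theta_3/2$, take $m=\min\{j,\lfloor\theta_3^2/(4\Delta^2)\rfloor\}$. Then
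\[
\Kj(r,\alpha)\ge\frac{\theta_3}{4}\sqrt m\ge\frac{\theta_3}{4}\min\Big\{\sqrt j,\frac{\theta_3}{\sqrt8\,\Delta}\Big\}.
\]
If $\Delta>\theta_3/2$, then $1/\Delta<2/\theta_3$, and the bound $\Kj(r,\alpha)\ge\alpha\ge\Cs/2$ suffices.\hfill\IEEEQED

\subsection{Proof of part (b)}

Apply~\eqref{eq:outer} with $q_i=q_{\delta_i}$, and use $\pos x\ge x$ together with~\eqref{eq:cost} and~\eqref{eq:Sdelta}. This gives
\[
\Kj(r,\alpha)\ge\alpha+j(\alpha-\Cs)+\sum_{i=1}^j\Big[\tfrac78\theta_1\Cs\,\delta_i-(j-i+1)\frac{6\delta_i^2}{\eta}\Big].
\]
Take $\delta_i=\theta_4/(j-i+1)$ with $\theta_4=\min\{\eta/2,\ \theta_1\Cs\eta/16\}$. The sum is then at least $\frac12\theta_1\theta_4\Cs\sum_{l=1}^j1/l$, which proves the claim.\hfill\IEEEQED

\end{document}
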